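\documentclass[11pt]{amsart}
\usepackage{amssymb,amsthm,amsmath}
\usepackage[margin=1.25in]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{pr}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{exam}[thm]{Example}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\Sing}{\operatorname{Sing}}
\newcommand{\Ver}{\operatorname{Vert}}
\newcommand{\Tan}{\operatorname{Tan}}
\newcommand{\Sec}{\operatorname{Sec}}
\newcommand{\map}{\dashrightarrow}
\newcommand{\hT}{\widehat T}

\begin{document}

\title{On tangent varieties of minimal degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X\subset\PP^N$ be an irreducible non-degenerate variety whose tangent variety $\Tan(X)$ has codimension $c$ and differs from the secant variety. Hernandez Gomez and Russo showed that $\deg(\Tan(X))\geq 2(c+1)$. We classify the cases of equality in every dimension and codimension, with no assumption on the singularities of $X$ or on $\dim(\Tan(X))$.

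The answer is a del Pezzo--Bertini theorem for tangent varieties. Equality holds exactly when the projection of $X$ from the vertex of $\Tan(X)$ is a smooth rational normal scroll or a subadjoint variety. We also determine which smooth varieties attain the bound. Besides scrolls and subadjoint varieties, they are the smooth subvarieties of codimension $k$ of rational normal scrolls with a vertex of dimension $2k-1$.
\end{abstract}

\maketitle

\section*{Introduction}

The tangent lines to a twisted cubic sweep out a quartic surface, and any other non-degenerate space curve has a tangent surface of larger degree. Hernandez Gomez and Russo found the general inequality behind this fact. If $X^n\subset\PP^N$ is irreducible and non-degenerate, if $\Tan(X)\neq\Sec(X)$ and if $c=N-\dim(\Tan(X))$, then
\begin{equation}\label{bound}
\deg(\Tan(X))\geq 2(c+1)
\end{equation}
(see \cite[Theorem 27]{HR}). When equality holds, $X$ is said to have \emph{minimal tangential degree}. They raised the problem of classifying these varieties and solved it for curves. In higher dimension they collected examples of very different kinds: rational normal scrolls, Roth varieties, Verra varieties and twisted cubics over Jordan algebras. Most of these are singular, and their degree is unbounded already for surfaces in $\PP^5$.

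Here we solve the problem in general. By the theorem of del Pezzo and Bertini, a variety of minimal degree is a cone over a smooth one, and the smooth ones form a short list (see \cite{EH}). We prove that tangent varieties behave in the same way. Let $Z$ be the projection of $X$ from the vertex of $\Tan(X)$, so that $\Tan(X)$ is a cone over $\Tan(Z)$. Then equality holds in \eqref{bound} if and only if $Z$ is a smooth rational normal scroll, a Segre product $\PP^1\times Q^{m-1}\subset\PP^{2m+1}$ with $Q^{m-1}$ a smooth quadric, or one of the four varieties
\begin{equation}\label{four}
LG(3,6)\subset\PP^{13},\qquad G(3,6)\subset\PP^{19},\qquad S^{15}\subset\PP^{31},\qquad E_7/P_7\subset\PP^{55}
\end{equation}
of the third row of Freudenthal's magic square (see Theorem \ref{main}). In particular, the degree of $\Tan(X)$ alone forces $Z$ to be smooth. For $c\geq2$ we also show that $\Tan(X)$ is the locus where $c+1$ binary quadratic forms with linear coefficients have a common root (see Proposition \ref{codim2}).

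We then ask which smooth varieties occur. Using Zak's theorem on tangencies, we prove that a smooth non-defective variety can share its tangent variety with a cone over a variety $Z$ with $\dim(\Tan(Z))=2\dim(Z)$ only if $Z$ is a rational scroll (see Theorem \ref{cone}). It follows that the smooth varieties of minimal tangential degree are those listed above, together with the smooth subvarieties of codimension $k$ of rational normal scrolls whose vertex has dimension $2k-1$ (see Theorem \ref{smooth}). For $k=1$ the latter are the Roth varieties of Ilic \cite{Il}. They exist for all $1\leq k\leq n-1$, and their tangent degree $\tau(X)$ is always a square.

Several special cases were known. Cartisano and Patel \cite{CP} showed that rational normal scrolls are the smooth surfaces minimizing the number of pinch points, which is $\tau(X)\deg(\Tan(X))$. Kanazawa \cite[\S 3.2]{Ka} showed that threefolds minimizing this number are rational. Pirio and Russo \cite{PR} studied the quartic tangent variety and the semisimple part of a twisted cubic over a Jordan algebra. The closest result is due to Ye \cite{Ye}, who proved that a possibly singular \emph{Legendrian} variety whose dual is a quartic hypersurface is subadjoint. The identity \eqref{key} below is central in his proof as well. In our setting no symplectic form is given, and the main point for $c=1$ is to construct one from the quartic. For $c\geq 2$ we use internal projections, as in \cite{CR,HR}. Throughout we must allow $\dim(\Tan(X))<2n$, which under our hypothesis happens only for singular varieties.

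Two further problems considered in \cite{HR} are not settled here. They are the classification of smooth $X^n\subset\PP^{2n}$ with $\tau(X)=2$, and that of all smooth non-defective varieties with $\tau(X)\geq2$.

\section{Preliminaries}

Varieties are complex, projective and irreducible. Throughout, $X\subset\PP^N=\PP(V)$ is non-degenerate of dimension $n\geq 1$. We denote by $M=\Tan(X)$ the closure of the union of the tangent spaces at smooth points, and we put $c=N-\dim(M)$. If $\dim(M)=2n$, then $\tau(X)$ is the number of these tangent spaces through a general point of $M$. A hat denotes the affine cone, and we use the same letter for a non-zero vector and for the point it defines. The second osculating space is denoted by $T^{(2)}_xX$.

\subsection{Tangent spaces to the tangent variety}

Let $\phi:U\to\widehat X$ be a local holomorphic parametrization, with $U\subset\CC^{n+1}$ a small ball. For $\xi,\eta\in\CC^{n+1}$ we write $\phi_\xi,\phi_{\xi\eta},\ldots$ for the directional derivatives. The map $(u,\xi)\mapsto\phi_\xi(u)$ has Zariski dense image in $\widehat M$. Thus for general $(u,\xi)$, setting $x=\phi(u)$ and $p=\phi_\xi(u)$, we have
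\begin{equation}\label{TM}
\hT_pM=\hT_xX+\{\phi_{\xi\eta}(u):\eta\in\CC^{n+1}\}\subseteq\hT^{(2)}_xX.
\end{equation}
The space $T_pM$ is constant along the line $\langle x,p\rangle$ (see \cite[Proposition 6]{HR}). We shall also use that the closure of a general fiber of a Gauss map is a linear space (see \cite[Theorem 1.5.10]{Ru}).

The following facts belong to the classical local theory (compare \cite{GH,La} and \cite[Remark 5]{HR}). We give a proof, since we need them for singular varieties.

\begin{lem}\label{third}
Suppose $M\neq\Sec(X)$. Then $\phi_{\xi\xi\xi}(u)\notin\hT_pM$ for general $(u,\xi)$, and $X\subseteq\Sing(M)$.
\end{lem}

\begin{proof}
Suppose the first claim fails. On a small open set of general pairs $(u,\xi)$ we can then write $\phi_{\xi\xi\xi}=\phi_{\xi a}+\phi_b$, where $a,b\in\CC^{n+1}$ depend holomorphically on $(u,\xi)$. Differentiating with respect to $\xi$ in the direction $\eta$ gives
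$$3\phi_{\xi\xi\eta}-\phi_{a\eta}\in\hT_pM.$$
Consider the flow $\dot u=3\xi$, $\dot\xi=-a$. Along it the generators $\phi_\eta$ and $\phi_{\xi\eta}$ of $\hT_pM$ have derivatives $3\phi_{\xi\eta}$ and $3\phi_{\xi\xi\eta}-\phi_{a\eta}$, which lie in $\hT_pM$. So $T_{p(t)}M$ is constant, and $p(t)$ stays in a linear Gauss fiber $\Pi\subseteq M$. This fiber contains the lines $\langle x(t),p(t)\rangle$, hence also the secant lines $\langle x(0),x(t)\rangle$.

Since $u(t)=u+3t\xi+O(t^2)$, for a small fixed $t\neq0$ the image of $(u,\xi)\mapsto(u,u(t))$ contains an open subset of $U\times U$. Therefore $\Sec(X)\subseteq M$, a contradiction.

Suppose now that $M$ is smooth at a general $x\in X$, so that $T_xM=T_pM$. Let $G$ be a form vanishing on $M$, let $x(t)=\phi(u+t\xi)$ and let $G_i$ be the $i$-th derivative of $G$ at $x(t)$. From $G(x+sx')=0$ we get
$$G_1(x')=G_2(x',x')=G_3(x',x',x')=0.$$
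Differentiating in $t$ we obtain $G_1(x'')=0$ and $G_2(x',x'')=0$, and then $G_1(x''')=0$. So $x'''\in\hT_pM$, contrary to the first claim.
\end{proof}

\subsection{Projections, cones and rulings}\label{proj}

We write $X_L$ for the projection of $X$ from a proper linear subspace $L$, and $S(L,Z)$ for the cone over $Z$ with vertex $L$. We allow $L=\emptyset$. Projection commutes with taking tangent and secant varieties.

Suppose $M\neq\Sec(X)$. Let $L$ be a linear subspace of the vertex $\Ver(M)$ and let $Z=X_L$. Then
$$M=S(L,\Tan(Z)),\qquad \Sec(X)\subseteq S(L,\Sec(Z)).$$
Hence $\Tan(Z)\neq\Sec(Z)$, and $\Tan(Z)$ has the same degree and codimension as $M$. If $L=\Ver(M)$, then $\Tan(Z)$ is not a cone.

The condition $M\neq\Sec(X)$ is part of the definition of minimal tangential degree. The next statement is the equality case of \cite[Remark 26 and Theorem 27]{HR}.

\begin{lem}\label{internal}
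Let $X$ have minimal tangential degree, with $c\geq2$, and let $z\in X$ be general. Then $X_z\subset\PP^{N-1}$ has minimal tangential degree and the projection $M\map\Tan(X_z)$ is birational.
\end{lem}

We shall use the following standard remark several times.

\begin{lem}\label{ruling}
Let $R\subset\PP(V)$ be a non-linear variety of dimension $r\geq2$, swept out by the $(r-1)$-planes parametrized by an irreducible curve in the Grassmannian. Then a general point of $R$ lies on exactly one of them. If $C$ is the normalization of the curve and $\mathcal A\subset V^*\otimes\cO_C$ is the bundle of linear forms vanishing on these planes, then $\deg(R)=-\deg(\mathcal A)$.
\end{lem}

\begin{proof}
Otherwise a general plane of the family meets infinitely many others in codimension one, and so any two planes meet in codimension one. Then all of them lie in a $\PP^r$ or all of them contain a fixed $\PP^{r-2}$. The first case is excluded, and in the second a general point does lie on only one plane. Thus $\PP(\mathcal A^\perp)\to R$ is birational, which gives the degree.
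\end{proof}

\subsection{Rational normal scrolls and subadjoint varieties}\label{models}

Let $Y=S(a_1,\ldots,a_m)$ be the rational normal scroll with directrices $C_i$ of degree $a_i\geq0$, where $C_i$ is a point if $a_i=0$. Differentiating its standard parametrization gives
\begin{equation}\label{Tscroll}
\Tan(Y)=\bigcup_{s\in\PP^1}\langle T_sC_1,\ldots,T_sC_m\rangle.
\end{equation}
In particular $C_i\subseteq\Ver(\Tan(Y))$ whenever $a_i\leq1$. If all $a_i\geq1$ and $Y$ spans at least a $\PP^{2m+1}$, then $\dim(\Tan(Y))=2m$, $\dim(\Sec(Y))=2m+1$ and $Y$ has minimal tangential degree (see \cite[Example 29]{HR}).

A variety $Z^m\subset\PP^{2m+1}$ is \emph{Legendrian} if its affine tangent spaces are Lagrangian for some symplectic form. The \emph{subadjoint varieties} are the twisted cubic $S(3)$, the products $\PP^1\times Q^{m-1}$ with $m\geq2$, and the varieties \eqref{four}, of dimensions $6,9,15,27$. Here $S^{15}$ is the spinor variety, and $\PP^1\times Q^1=S(2,2)$. Each of them is the closed orbit of a connected group in an irreducible representation. They are Legendrian, their secant lines fill $\PP^{2m+1}$ and their tangent variety is a quartic hypersurface (see \cite{LM,Mu}). Conversely, a non-linear Legendrian variety which is homogeneous under its projective automorphisms is subadjoint (see \cite[Theorem 5.11]{Bu}, recalling that the ideal of a homogeneous variety is generated by quadrics).

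\section{Varieties whose tangent variety is a quartic hypersurface}

In this section $M\neq\Sec(X)$ is a quartic hypersurface. Let $F$ be the symmetric four-linear form obtained by polarizing its equation. For $x\in\widehat X$ we regard $Q_x=F(x,x,\cdot,\cdot)$ as a symmetric linear map $V\to V^*$.

\begin{lem}\label{rank1}
For general $x\in X$ and general $p\in T_xX$ the form $Q_x$ has rank one, and
$$\ker(Q_x)=\hT^{(2)}_xX=\hT_pM.$$
\end{lem}

\begin{proof}
Primes denote derivatives of $x=\phi(u)$ in the direction $\xi$, so that $p=x'$. By Lemma \ref{third} we have $F(x,x,x,\cdot)=0$ on $\widehat X$. Differentiating three times we get
\begin{gather}
Q_xx'=0,\notag\\
Q_xx''+2F(x,x',x',\cdot)=0,\label{d2}\\
Q_xx'''+6F(x,x',x'',\cdot)+2F(x',x',x',\cdot)=0.\label{d3}
\end{gather}
The tangent hyperplane to $M$ at $x'+tx$ therefore has equation
$$F(x',x',x',\cdot)+3tF(x,x',x',\cdot)=0.$$
This hyperplane does not depend on $t$. By \eqref{d2}, the linear form $h=Q_xx''$ then vanishes on $\hT_pM$, which contains $x''$. Thus $F(x,x,x'',x'')=0$ identically in $(u,\xi)$. Differentiating once more,
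$$h(x''')+F(x,x',x'',x'')=0.$$
On the other hand $F(x',x',x',x'')=0$, so evaluating \eqref{d3} at $x''$ gives
$$h(x''')+6F(x,x',x'',x'')=0.$$
Hence $h(x''')=0$. By Lemma \ref{third}, the vector $x'''$ and the hyperplane $\hT_pM$ span $V$, and so $h=0$.

We have shown that $Q_x\phi_\xi=Q_x\phi_{\xi\xi}=0$ for all $\xi$. Together with \eqref{TM} this gives
$$\hT_pM\subseteq\hT^{(2)}_xX\subseteq\ker(Q_x).$$
It remains to see that $Q_x\neq0$. By \eqref{d2} we now have $F(x,x',x',\cdot)=0$ identically, whence $F(x',x',x',\cdot)+2F(x,x',x'',\cdot)=0$. Then \eqref{d3} becomes $Q_xx'''=F(x',x',x',\cdot)$, which is not zero because $p$ is a smooth point of $M$.
\end{proof}

\begin{lem}\label{skew}
There is a skew-symmetric bilinear form $\omega$ on $V$ such that
\begin{equation}\label{key}
F(x,x,a,b)=\omega(x,a)\,\omega(x,b)\qquad\text{for all }x\in\widehat X\text{ and }a,b\in V.
\end{equation}
The spaces $\hT_xX$ at smooth points are isotropic for $\omega$, and $\PP(\ker(\omega))\subseteq\Ver(M)$.
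\end{lem}

\begin{proof}
On a small connected open set $\Omega$ of general points of $\widehat X$ we can write $Q_x=h_x\otimes h_x$, with $h_x\in V^*$ holomorphic in $x$. For $x,y\in\Omega$ we have
$$h_x(y)^2=F(x,x,y,y)=h_y(x)^2.$$
So $h_x(y)=\epsilon h_y(x)$ for a constant $\epsilon=\pm1$. Choose a basis $y_0,\ldots,y_N$ of $V$ inside $\Omega$ and define a bilinear form by $\omega(a,y_i)=\epsilon h_{y_i}(a)$. Then $\omega(x,\cdot)=h_x$ for $x\in\Omega$. This proves \eqref{key}, since $\Omega$ is Zariski dense in $\widehat X$. It also gives $\omega(a,b)=\epsilon\,\omega(b,a)$, since $\Omega$ spans $V$.

By Lemma \ref{rank1} we have $\omega(x,\phi_\xi)=\omega(x,\phi_{\xi\eta})=0$. Differentiating the first of these identities gives $\omega(\phi_\eta,\phi_\xi)=0$, so the tangent spaces are isotropic. If $\omega$ were symmetric, differentiating $\omega(x',x')=0$ would give $\omega(x',x'')=0$. Differentiating $\omega(x,x'')=0$ would then give $\omega(x,x''')=0$, that is $x'''\in\hT_pM$, contrary to Lemma \ref{third}. Hence $\epsilon=-1$.

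Finally, a vector $a\in\ker(\omega)$ lies in $\hT_pM$ for general $p\in M$. The cubic form $p\mapsto F(p,p,p,a)$ then vanishes on the irreducible quartic $M$, so it is zero. This means that $a\in\Ver(M)$.
\end{proof}

\begin{thm}\label{quartic}
Suppose that $M\neq\Sec(X)$ is a quartic hypersurface and let $L=\Ver(M)$. Then $X_L$ is a subadjoint variety.
\end{thm}

\begin{proof}
By \S\ref{proj} we may replace $X$ by $X_L$ and assume that $M$ is not a cone. Then the form $\omega$ of Lemma \ref{skew} is symplectic. Isotropy gives $2n+2\leq N+1$, while $N-1=\dim(M)\leq2n$. So $N=2n+1$ and $X$ is Legendrian. At this point one could invoke \cite[Theorem 1]{Ye}, but \eqref{key} yields homogeneity directly, as follows.

Let $G\subset GL(V)$ be the stabilizer of $\widehat X$ and let $\mathfrak g$ be its Lie algebra. For $a,b\in V$ define $D_{ab}\in\operatorname{End}(V)$ by
$$\omega(D_{ab}y,w)=2F(a,b,y,w)-\omega(y,a)\omega(w,b)-\omega(y,b)\omega(w,a).$$
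The right hand side is symmetric in $y,w$, and by \eqref{key} its quadratic form vanishes on $\widehat X$. At a smooth point $x$ we thus have $D_{ab}x\in(\hT_xX)^\perp=\hT_xX$. Therefore $D_{ab}\in\mathfrak g$.

For $x\in\widehat X$ and $b\in V$ with $\omega(x,b)=1$, consider the linear map
$$P:V\to V,\qquad P(a)=D_{ab}x.$$
Its image lies in $\mathfrak g\cdot x$. Suppose first that $x$ is smooth, so that $P(V)\subseteq\hT_xX$. Differentiating \eqref{key} along $v\in\hT_xX$ gives
$$2F(x,v,b,w)=\omega(v,b)\omega(x,w)+\omega(v,w),$$
and hence $P(v)=2v+\omega(v,b)x$. So the characteristic polynomial of $P$ is
$$t^{n+1}(t-2)^n(t-3).$$
By continuity this remains true at singular points. Thus $\dim(\mathfrak g\cdot x)\geq n+1$ for every $x\in\widehat X\setminus\{0\}$. All the $G$-orbits in $\widehat X\setminus\{0\}$ are then open, so there is only one. Hence $X$ is homogeneous, and it is subadjoint by \S\ref{models}.
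\end{proof}

The following property singles out the two subadjoint varieties which are scrolls.

\begin{lem}\label{lindiv}
Let $Z^m\subset\PP^{2m+1}$ be a subadjoint variety. If $\Tan(Z)$ contains a linear space $\Lambda$ of dimension $2m-1$, then $Z$ is $S(3)$ or $S(2,2)$.
\end{lem}

\begin{proof}
The representation is irreducible, so $\Lambda$ is not invariant and its translates sweep out a dense subset of $\Tan(Z)$. We may thus assume that $\Lambda$ passes through a general point $p$. The tangent hyperplanes to $\Tan(Z)$ at points of $\Lambda$ contain $\Lambda$, so they move in a pencil at most. Hence the Gauss fiber through $p$ has dimension at least $2m-2$. By Lemmas \ref{rank1} and \ref{skew} the Gauss image of $\Tan(Z)$ is $\{\omega(z,\cdot):z\in Z\}$. Here $\omega$ is non-degenerate, since by irreducibility $\Tan(Z)$ is not a cone. So this fiber has dimension $m$, and $m\leq2$.
\end{proof}

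\section{Classification of varieties with $\deg(\Tan(X))=2(c+1)$}

Let $X$ have minimal tangential degree. For a general $z=(z_1,\ldots,z_{c-1})\in X^{c-1}$, let $X'$ be the projection of $X$ from $\langle z\rangle=\langle z_1,\ldots,z_{c-1}\rangle$. By Lemma \ref{internal}, $M'=\Tan(X')$ is a quartic hypersurface, different from $\Sec(X')$ and birational to $M$. Let $Z'$ be the projection of $X'$ from $\Ver(M')$. It is a subadjoint variety by Theorem \ref{quartic}.

\begin{lem}\label{osc}
For general $x\in X$ and general $p\in T_xX$ we have $T_pM=T^{(2)}_xX$. If $c\geq2$, then $Z'$ is $S(3)$ or $S(2,2)$.
\end{lem}

\begin{proof}
Lemma \ref{rank1}, applied to $X'$, shows that $T^{(2)}_xX$ lies in the hyperplane $\langle T_pM,z\rangle$. Since $X$ is non-degenerate, a given point outside $T_pM$ is not in this hyperplane for general $z$. Together with \eqref{TM} this proves the first claim.

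For the second claim we first project from $z_1,\ldots,z_{c-2}$, and so we may assume $c=2$. Then $M'$ is the projection of $M$ from a general point $x=\phi(u)$. The cone $\widehat M$ contains the arc
$$(\phi-t\phi_\xi+t^2\phi_\eta)(u+t\xi)=x+t^2\Big(\phi_\eta-\frac12\phi_{\xi\xi}\Big)(u)+O(t^3).$$
So $\widehat{M'}$ contains the class of $\phi_\eta-\frac12\phi_{\xi\xi}$ modulo $x$. By \eqref{TM} and the first claim, the map $(\xi,\eta)\mapsto\phi_\eta-\frac12\phi_{\xi\xi}$ is generically a submersion onto $\hT^{(2)}_xX$. Hence $M'$ contains the projection of $T^{(2)}_xX$ from $x$, which is a linear space of dimension $\dim(M')-1$. Projecting from $\Ver(M')$ we find a linear space of codimension one in $\Tan(Z')$, and Lemma \ref{lindiv} applies.
\end{proof}

\begin{lem}\label{pencil}
Suppose $c\geq2$. Then $M$ is swept out by a family of linear spaces $P_s$ of codimension $c+1$ in $\PP^N$, birationally parametrized by $s\in\PP^1$. There is a dominant map $\sigma:X\map\PP^1$ such that $T_xX\subseteq P_{\sigma(x)}$ for general $x$.
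\end{lem}

\begin{proof}
Let $\sigma_z:X\map Z'\to\PP^1$ be induced by the ruling of $Z'$. Near any of its points, $Z'$ has a parametrization
$$(1,t,t^2,t^3)\qquad\text{or}\qquad(1,t,t^2,w,wt,wt^2),$$
where $t$ defines the ruling. Its tangent spaces along $t=0$ lie in a subspace of codimension two. Its osculating hyperplane at the origin cuts out $t^3$ or $wt^2$. We deduce the following two properties.
\begin{enumerate}
\item[(a)] The tangent spaces to $X$ along a general fiber of $\sigma_z$ lie, together with $\langle z\rangle$, in a subspace of codimension two of $\PP^N$.
\item[(b)] Let $x=\phi(u)$ be general and let $h$ be an equation of the hyperplane $\langle T^{(2)}_xX,z\rangle$. Then the cubic form $f_h(\xi)=h(\phi_{\xi\xi\xi})$ is divisible by the square of $d(\sigma_z\circ\phi)_u$.
\end{enumerate}
In (b), the form $f_h$ is non-zero by Lemma \ref{third} applied to $X'$, and $f_h/6$ is the leading term of $h\circ\phi$ at $u$.

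Now fix a general $x$ and let $z$ vary. The projection of $X$ from $T^{(2)}_xX$ is irreducible and non-degenerate in $\PP^{c-1}$, so a general hyperplane of $\PP^{c-1}$ is spanned by $c-1$ of its points. Hence the forms $h$ in (b) are dense among the linear forms vanishing on $T^{(2)}_xX$. The cubics $f_h$ thus form a linear system whose general member has a multiple linear factor. This factor is unique, and by Bertini's Theorem it is a fixed component. So $\ker(d\sigma_z)_x$ does not depend on the general $z$. It follows that the general $\sigma_z$ all factor through one map $\sigma:X\map C$ onto a curve, with irreducible general fiber.

For general $s\in C$, let $P_s$ be the span of the tangent spaces to $X$ along $\sigma^{-1}(s)$. By (a), the span of $P_s$ and of $c-1$ general points of $X$ has codimension at least two. Since $X$ is non-degenerate, $P_s$ has codimension at least $c+1$. The spaces $P_s$ sweep out an irreducible variety containing $M$. So they have codimension exactly $c+1$ and they sweep out $M$.

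Replace $C$ by the normalization of its image in the Grassmannian. By Lemma \ref{ruling}, $M$ dominates $C$. Now $M$ is birational to $M'$, which is unirational, being a cone over $\Tan(Z')$. Hence $C\simeq\PP^1$.
\end{proof}

\begin{pr}\label{codim2}
Let $X$ have minimal tangential degree, with $c\geq2$. Then there are linear forms $\alpha_j,\beta_j,\gamma_j$ on $\PP^N$ such that $M$ is the locus where the binary forms
$$\alpha_js_0^2+2\beta_js_0s_1+\gamma_js_1^2,\qquad j=0,\ldots,c,$$
have a common root. Moreover $X$ lies in a possibly singular rational normal scroll $Y\subset\PP^N$ with $\Tan(Y)=M$.
\end{pr}

\begin{proof}
Let $\mathcal A=\bigoplus_{j=0}^c\cO_{\PP^1}(-b_j)\subset V^*\otimes\cO_{\PP^1}$ be the bundle of equations of the spaces $P_s$. In an affine coordinate $s$, its summands are generated by polynomials $g_j(s)\in V^*[s]$ of degree $b_j$. By Lemma \ref{ruling},
$$b_0+\cdots+b_c=\deg(M)=2(c+1).$$
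The form $g_j(\sigma(x))$ vanishes on $\hT_xX$. Differentiating $g_j(\sigma(x))(x)=0$ along $\widehat X$ therefore gives $g_j'(\sigma(x))(x)=0$. So the polynomial $s\mapsto g_j(s)(x)$ has a double root at $\sigma(x)$. It is non-zero for general $x$, because $X$ is non-degenerate. Hence $b_j\geq2$, and so $b_j=2$ for all $j$. Writing $g_j=\alpha_j+2\beta_js+\gamma_js^2$ we get the first claim.

The conditions $g_j(s)=g_j'(s)=0$ are equivalent to $\alpha_j+s\beta_j=\beta_j+s\gamma_j=0$. These equations define a map $V\otimes\cO_{\PP^1}\to\cO_{\PP^1}(1)^{2c+2}$, with kernel $\mathcal E$ and image $\mathcal I$. We have just seen that $X$ lies in the image $Y$ of $\PP(\mathcal E)\to\PP^N$. All the summands of $\mathcal I$ have degree at most one, so $H^1(\mathcal I^*)=0$ and $V^*\to H^0(\mathcal E^*)$ is surjective. It is also injective, since $X\subseteq Y$. Thus $Y$ is a rational normal scroll.

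If $y(s)$ is a local section of $\mathcal E$, then $g_j(s)(y'(s))=-g_j'(s)(y(s))=0$. So $\Tan(Y)\subseteq M$. The opposite inclusion follows from $X\subseteq Y$, because $X$ is not contained in the vertex of $Y$.
\end{proof}

We can now prove the main result.

\begin{thm}\label{main}
Let $X\subset\PP^N$ be an irreducible non-degenerate variety such that $\Tan(X)\neq\Sec(X)$, and let $c=N-\dim(\Tan(X))$. Let $L=\Ver(\Tan(X))$ and $Z=X_L$, so that $\Tan(X)=S(L,\Tan(Z))$. Then $\deg(\Tan(X))=2(c+1)$ if and only if $Z$ is one of the following:
\begin{enumerate}
\item a rational normal scroll $S(a_1,\ldots,a_m)$ with $m\geq 1$ and all $a_i\geq2$, other than a conic;
\item the Segre product $\PP^1\times Q^{m-1}\subset\PP^{2m+1}$, with $m\geq3$ and $Q^{m-1}$ a smooth quadric;
\item $LG(3,6)\subset\PP^{13}$, $G(3,6)\subset\PP^{19}$, $S^{15}\subset\PP^{31}$ or $E_7/P_7\subset\PP^{55}$.
\end{enumerate}
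In the last two cases $c=1$.
\end{thm}

\begin{proof}
The listed varieties have minimal tangential degree by \S\ref{models}, so the condition is sufficient by \S\ref{proj}. Conversely, let $X$ have minimal tangential degree. If $c=1$ we apply Theorem \ref{quartic}.

If $c\geq2$, we replace $X$ by $Z$ and assume that $M$ is not a cone. Let $Y=S(a_1,\ldots,a_m)\supseteq X$ be as in Proposition \ref{codim2}. By \eqref{Tscroll} all $a_i\geq2$ and $\dim(M)=2m$. Since $\dim(M)\leq2\dim(X)$, we conclude that $X=Y$.
\end{proof}

\begin{cor}
Let $X\subset\PP^N$ be an irreducible non-degenerate variety.
\begin{enumerate}
\item If $X$ has minimal tangential degree, then $\Tan(X)$ is a divisor in $\Sec(X)$. If moreover $\Tan(X)$ is not a cone, then $X$ is smooth.
\item If $c\geq3$, then $\deg(\Tan(X))\geq2(c+1)$ with no hypothesis on $\Sec(X)$. Equality holds if and only if $\Tan(X)=\Tan(Y)$ for a rational normal scroll $Y\supseteq X$.
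\end{enumerate}
\end{cor}

\begin{proof}
In (1) we have $M\subsetneq\Sec(X)\subseteq S(L,\Sec(Z))$, and the last variety has dimension $\dim(M)+1$ by Theorem \ref{main}. If $L=\emptyset$, then $X=Z$ is smooth. In (2), if $M=\Sec(X)$ then $\deg(M)\geq\binom{c+2}{2}>2(c+1)$ by \cite[Theorem 4.2]{CR}. So the claim follows from \eqref{bound}, Proposition \ref{codim2} and \S\ref{models}.
\end{proof}

The singular subvarieties of $S(L,Z)$ allowed by Theorem \ref{main} can behave in unexpected ways. Bronowski claimed that $X^n\subset\PP^{2n+1}$ has one apparent double point as soon as its projection from a general tangent space is birational. Massarenti and Mella \cite{MM} found developable counterexamples, in which the summands of a point can be regrouped in several ways. The same idea gives a counterexample of minimal tangential degree which is not developable.

\begin{exam}
Let $\widehat C\subset W=\CC^4$ be the cone over the twisted cubic $\nu(s)=(1,s,s^2,s^3)$. Let $X^9\subset\PP(W^{5})=\PP^{19}$ be parametrized by
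$$\big(\lambda\nu(s);\ r,\ sr+a,\ sr+b,\ s^2r+s(a+b)\big),\qquad \lambda,s\in\CC,\quad r\in W,\quad a,b\in\widehat C.$$
Translations of $s$ are induced by linear automorphisms, so it suffices to study tangent spaces at $s=0$. There we find the tangent vectors
$$(\dot\lambda\nu(0)+\lambda\nu'(0);\ \dot r,\ r+\dot a,\ r+\dot b,\ a+b),$$
which fill a dense subset of $\hT_{\nu(0)}C\oplus W^4$. So $\Tan(X)$ is a cone over the quartic surface $\Tan(C)$. It has dimension $18$, and $X$ is not developable.

Consider two general vectors of $\widehat X$ which are congruent modulo the tangent space at a general point with $s=0$, $a=a_0$, $b=b_0$. Tangential projections of $C$ are birational, so the two vectors have the same $\lambda$ and $s$. Their difference then lies in $0\oplus W\oplus\hT_{a_0}C\oplus\hT_{b_0}C\oplus0$. This gives $s\Delta r+\Delta a+\Delta b=0$, $\Delta b\in\hT_{a_0}C$ and $\Delta a\in\hT_{b_0}C$. Hence $\Delta a=\Delta b=\Delta r=0$, and the tangential projection of $X$ is birational.

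Finally, write a general vector $(p_0;p_1,p_2,p_3,p_4)$ as a sum of two vectors of $\widehat X$. The component $p_0$ determines $(\lambda,s)$ and $(\lambda',s')$ up to order. The remaining equations are equivalent to
\begin{align*}
p_4-sp_2-s'p_3+ss'p_1&=(s-s')(b-a'),\\
p_4-s'p_2-sp_3+ss'p_1&=(s-s')(a-b'),
\end{align*}
together with two linear equations which determine $r$ and $r'$. Each displayed equation has two solutions in $\widehat C\times\widehat C$. So $X$ has four apparent double points.
\end{exam}

\section{Smooth varieties whose tangent variety is a cone}

From now on $X$ is smooth. For an irreducible closed subset $B\subseteq X$ put $T(B,X)=\bigcup_{x\in B}T_xX$. By \cite[Chapter I, Theorem 1.4]{Za}, either $T(B,X)$ has dimension $n+\dim(B)$ or it equals the join of $B$ and $X$. In particular:
\begin{equation}\label{Zak}
\text{if $T(B,X)$ lies in a hyperplane, then }\dim(T(B,X))=n+\dim(B).
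\end{equation}
Taking $B=X$ we also recover that $M\neq\Sec(X)$ implies $\dim(M)=2n$ (see \cite{FH}).

Let $1\leq k\leq n-1$ and $N\geq2n+1$. We call \emph{Roth variety of type $k$} a smooth non-degenerate $X^n\subset\PP^N$ contained in a rational normal scroll
$$Y^{n+k}=S(\underbrace{0,\ldots,0}_{2k},a_1,\ldots,a_{n-k})\subset\PP^N,\qquad a_i\geq1.$$
Thus $Y=S(L,Z)$ with $L=\PP^{2k-1}$ and $Z=S(a_1,\ldots,a_{n-k})$. For $k=1$ these are the Roth varieties of \cite{Il} with $N\geq 2n+1$, and the next result extends \cite[Lemmas 32 and 33]{HR}.

\begin{pr}\label{roth}
Let $X\subset Y$ be a Roth variety of type $k$. Then the ruling of $Y$ induces a morphism $\sigma:X\to\PP^1$, we have $\Tan(X)=\Tan(Y)$, and $X$ has minimal tangential degree. If $d$ is the degree of the fibers of $\sigma$, then $\tau(X)=d^2$.
\end{pr}

\begin{proof}
Since $X$ is non-degenerate, the ruling induces a dominant rational map $\sigma$. Locally $\sigma=(s:t)$ with $s,t$ coprime in $\cO_{X,x}$. The standard coordinates of the $i$-th directrix of $Z$ restrict to $y_{ij}=\lambda_is^{a_i-j}t^j$, where $\lambda_i$ is regular because $\cO_{X,x}$ is factorial.

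If $\sigma$ is not a morphism, then its indeterminacy locus $\{s=t=0\}$ has a component $B$ of dimension $n-2$. The functions $y_{ij}$ with $a_i\geq2$ vanish to order at least two along $B$, so $T(B,X)$ lies in the linear space which they define. At least one $a_i$ is greater than one, since $N\geq2n+1$. This linear space therefore has dimension at most
$$2k+2(n-k-1)-1=2n-3,$$
contrary to \eqref{Zak}. So $\sigma$ is a morphism.

Let $P_s=\PP^{2n-1}$ be the linear spaces which sweep out $\Tan(Y)$ in \eqref{Tscroll}. We have $T_xX\subseteq P_{\sigma(x)}$ for $x\notin L$, and so for all $x\in X$ by continuity. A general fiber $X_s$ is smooth of dimension $n-1$ and lies in a ruling $\PP^{n+k-1}$ of $Y$. Let $\mathcal N$ be its normal bundle in this ruling and let $h$ be the hyperplane class.

The bundle $\mathcal R=(\widehat P_s\otimes\cO_{X_s})/\hT X$ is generated by $\widehat P_s$ and has rank $n-1$. So the number of $x\in X_s$ such that $T_xX$ contains a general point of $P_s$ is $c_{n-1}(\mathcal R)$. The normal bundle of $X_s$ in $X$ is trivial, so that $\hT X/\hT X_s\simeq\cO_{X_s}(-1)$ and $c(\mathcal R)=c(\mathcal N(-1))/(1-h)$. Since $k\leq n-1$, the self-intersection formula gives
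$$c_{n-1}(\mathcal R)=\sum_{i=0}^kc_i(\mathcal N(-1))\,h^{n-1-i}=c_k(\mathcal N)\,h^{n-1-k}=d^2.$$
This number is positive, so $P_s\subseteq\Tan(X)$ and $\Tan(X)=\Tan(Y)=S(L,\Tan(Z))$. By Lemma \ref{ruling} we get $\tau(X)=d^2$.

Finally $X_L\subseteq Z$ has a tangent variety of dimension $2\dim(Z)$, so $X_L=Z$. Hence $\Tan(X)\neq\Sec(X)$, and $X$ has minimal tangential degree because $Z$ does.
\end{proof}

\begin{exam}\label{exist}
Ilic's construction extends to every type. Let $Y$ be any scroll as above and let $\widetilde Y\subset\PP^N\times\PP^1$ be the projective bundle resolving it, with hyperplane class $H$ and fiber class $\Phi$. Choose $b_1,\ldots,b_k\geq2$. Let $\widetilde X$ be a general complete intersection of divisors in the very ample classes $b_iH+\Phi$. It is smooth and irreducible of dimension $n$.

The map $\widetilde Y\to\PP^N$ is an embedding outside $L\times\PP^1$, and its other fibers are the lines $\{o\}\times\PP^1$ with $o\in L$. On $L\times\PP^1$ the equations of $\widetilde X$ are $s_0A_i+s_1B_i=0$, where the $A_i,B_i$ are $2k$ general forms on $L=\PP^{2k-1}$. These forms have no common zero, so $\widetilde X$ meets each contracted line in a scheme of length at most one. Hence $\widetilde X$ embeds in $\PP^N$.

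The Koszul complex resolves the twisted ideal sheaf $\mathcal I_{\widetilde X}(H)$ in $k$ terms, each a sum of line bundles which are negative on the fibers of $\widetilde Y$. These have no cohomology in degrees below $n+k-1$. So $H^0(\widetilde Y,H)\simeq H^0(\widetilde X,H)$, and the image $X$ is a linearly normal Roth variety of type $k$ with $\tau(X)=(b_1\cdots b_k)^2$.

For $k\geq2$ this variety is not of type one. Indeed $\Tan(X)$ has only one ruling by linear spaces of codimension one, since its general surface section is neither a plane nor a quadric. This ruling determines $\sigma$, whose general fiber has codimension $k$ in its linear span. So the types $k\geq2$ have to be added to the characterization proposed in the introduction of \cite{HR}.
\end{exam}

The converse to Proposition \ref{roth} requires no hypothesis on the degree. When $L$ is a line it should be compared with \cite[Lemma 32]{HR}.

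\begin{thm}\label{cone}
Let $X^n\subset\PP^N$ be smooth and non-degenerate, with $\Tan(X)\neq\Sec(X)$. Let $L\subseteq\Ver(\Tan(X))$ be a non-empty linear space, let $Z=X_L$ and let $m=\dim(Z)$. Suppose that $\dim(\Tan(Z))=2m$ and put $k=n-m$. Then $\dim(L)=2k-1$ and $Z$ is a birational external projection of a smooth rational normal scroll. If $X$ or $Z$ is linearly normal, then $X$ is a Roth variety of type $k$.
\end{thm}

Here $Z$ is called linearly normal if it is not a non-trivial birational external projection of a non-degenerate variety.

\begin{proof}
From $M=S(L,\Tan(Z))$ and $\dim(M)=2n$ we get $\dim(L)=2k-1$, so $k\geq1$. By \S\ref{proj} we have $\Tan(Z)\neq\Sec(Z)$. Hence $m\geq1$ and $\dim(\Sec(Z))=2m+1$. By Terracini's Lemma, two general tangent spaces to $Z$ are disjoint.

Let $z\in Z$ be general and let $F_z\subset\langle L,z\rangle$ be the closure of a component of the fiber of $X\map Z$ over $z$. It has dimension $k$, so $F_z\cap L$ has a component $B_z$ of dimension $k-1$. The inclusion $T_xX\subseteq\langle L,T_zZ\rangle$ holds for general $x\in F_z$. Since $X$ is smooth, it also holds for $x\in B_z$. For such an $x$ we have moreover $T_xX\subseteq S(L,Z)$, because $S(L,Z)$ contains $X$ and is a cone with vertex $x$. Therefore
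$$T(B_z,X)\subseteq S(L,Z\cap T_zZ).$$
By \eqref{Zak} the left hand side has dimension $n+k-1=2k+m-1$. We conclude that
$$\dim(Z\cap T_zZ)\geq m-1.$$

Suppose $m\geq2$. After a generically finite base change we can choose prime divisors $D_z\subseteq Z\cap T_zZ$ which form an irreducible family $\mathcal D$, say of dimension $e$. Two general members are disjoint, so $e\geq1$. If $e\geq2$, the triples $(D,D',q)$ with $D\neq D'$ and $q\in D\cap D'$ form a set of dimension at least $m+2(e-1)$. Its fibers over $\mathcal D\times\mathcal D$ have dimension at most $m-2$, so two general members would meet. Hence $e=1$, and a general $D\in\mathcal D$ lies in $T_zZ$ for all $z$ in a set of dimension $m-1\geq1$.

The Gauss map of $Z$ is generically finite, since $\dim(\Tan(Z))=2m$. So $D$ lies in two distinct $m$-planes and is an $(m-1)$-plane. By Lemma \ref{ruling}, $Z$ is then the birational image of a $\PP^{m-1}$-bundle over a smooth curve $C$. For $m=1$ the same holds, with $C$ the normalization of $Z$.

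Suppose that $C$ has positive genus. Then $X\map C$ is a morphism, and each $B_z$ lies in the fiber over the image of $z$. Some component $\Lambda$ of $X\cap L$ therefore dominates $C$ and has dimension at least $k$. Pulling back a suitable \'etale cover of $C$, we get a non-trivial \'etale cover of $\Lambda$. But an irreducible subvariety of $\PP^{2k-1}$ of dimension at least $k$ has no such cover, by \cite{FH}. Thus $C\simeq\PP^1$, and $Z$ is a birational external projection of a rational normal scroll $\widetilde Z$. This scroll is smooth because $Z$ is not a cone.

It remains to prove that $Z=\widetilde Z$ when $X$ is linearly normal. A section of $\cO_{\widetilde Z}(1)$ is integral over the homogeneous coordinate ring of $Z$. Its pull-back to the normal variety $X$ is therefore a regular section of $\cO_X(1)$, that is, a linear form. So $\widetilde Z=X_{L'}$ for a linear space $L'\subseteq L$. Then $2n=\dim(M)\leq\dim(L')+1+2m$, which forces $L'=L$.
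\end{proof}

Combining Theorems \ref{main} and \ref{cone} we obtain the classification in the smooth case.

\begin{thm}\label{smooth}
Let $X^n\subset\PP^N$ be a smooth non-degenerate variety with $\Tan(X)\neq\Sec(X)$. Then $\deg(\Tan(X))=2(N-2n+1)$ if and only if $X$ is one of the following:
\begin{enumerate}
\item a rational normal scroll;
\item a subadjoint variety;
\item a Roth variety of type $k$, for some $1\leq k\leq n-1$.
\end{enumerate}
\end{thm}

\begin{proof}
The condition is sufficient by \S\ref{models} and Proposition \ref{roth}. Conversely, let $L$ and $Z$ be as in Theorem \ref{main}. If $L=\emptyset$, then $X=Z$ falls under (1) or (2).

If $L\neq\emptyset$, note that every variety $Z$ listed in Theorem \ref{main} is smooth, is linearly normal and satisfies $\dim(\Tan(Z))=2\dim(Z)$. So $X$ is a Roth variety of type $n-\dim(Z)$ by Theorem \ref{cone}.
\end{proof}

\end{document}
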